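# Central extensions of the loop group of SDiff(S²): a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssens and Wang proved that the loop algebra of area-preserving vector fields on the 2-sphere has one-dimensional continuous second cohomology. They determined which classes integrate to the group, and obtained the generator as a limit of Kac–Moody cocycles. We give direct proofs. The classification follows from Schur's lemma and one instance of the cocycle identity. Integrality holds because each period is $2\pi$ times the degree of a map to $S^3$. The limit follows from an explicit approximate identity.

## 1. The theorems, and what is new

Let $\mu$ be a rotation-invariant area form on $S^2$, of total area $A$, and let $\nu$ be the invariant probability measure. Put
$$i_{X_f}\mu=-df,\qquad \{f,g\}=X_fg=\mu(X_f,X_g),\qquad \langle f,g\rangle=\int fg\,d\nu .$$
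Integration by parts shows that $\langle f,\{g,h\}\rangle$ is alternating.

The Fréchet–Lie group $K=\mathrm{SDiff}(S^2,\mu)$ has Lie algebra $\mathfrak k=C_0^\infty(S^2)$, the real functions of mean zero. Let $LK_0$ be the identity component of its smooth loop group, with Lie algebra $\mathfrak g=C^\infty(S^1,\mathfrak k)$. We identify both $S^1$ and $\mathrm U(1)$ with $\mathbb R/2\pi\mathbb Z$. Cochains are continuous unless stated otherwise. Define
$$\psi_\infty(F,G)=\frac{12\pi}{A^3}\int_{S^1}\Big(\int_{S^2}F\,\partial_tG\,\mu\Big)dt=\frac{12\pi}{A^2}\int_{S^1}\langle F,G'\rangle\,dt .$$
This is a 2-cocycle, since the cyclic sum of $\langle\{F,G\},H'\rangle$ is a $t$-derivative.

**Theorem A** (Janssens–Wang [JW]).

1. $H^2(\mathfrak g,\mathbb R)$ is one-dimensional, spanned by the class of $\psi_\infty$.
2. The extension defined by $c_\infty\psi_\infty$ integrates to a central $\mathrm U(1)$-extension of the universal cover of $LK_0$ if and only if $c_\infty\in\mathbb Z$.

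On $L\mathfrak{su}(k+1)$, let $\psi_k(X,Y)=\frac1{2\pi}\int_{S^1}\operatorname{tr}(XY')\,dt$. Let $\iota:\mathfrak{su}(2)\to\mathfrak k$ be the inclusion of the rotations, and let $\pi_k:\mathfrak{su}(2)\to\mathfrak{su}(k+1)$ be the irreducible representation. For $A=2\pi$, let $D_k:\mathfrak k\to\mathfrak{su}(k+1)$ be the rescaled geometric quantization map. It is called $d\overline\Phi_k$ in [JW] and is recalled in §4. We apply these maps to loops pointwise.

**Theorem B** (Janssens–Wang [JW]).

- (a) $\iota^*\psi_\infty=-\psi_1$.
- (b) $\pi_k^*\psi_k=\frac{k(k+1)(k+2)}6\,\psi_1$.
- (c) For all $F,G\in\mathfrak g$,
$$\lim_{k\to\infty}\frac{-6}{k(k+1)(k+2)}\,\psi_k(D_kF,D_kG)=\psi_\infty(F,G).$$

The statement of Theorem B in [JW] also repeats Theorem A(2) and recalls the classical fact that $c_k\psi_k$ integrates over $L\mathrm{SU}(k+1)$ exactly when $c_k\in\mathbb Z$ [PS, Theorem 4.4.1]. Our proofs do not use that fact.

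### Comparison with the known proof

The only previous proof I know is that of [JW]. What is new here is the proof, which replaces their ingredients as follows.

| Result | Ingredients in [JW] | Ingredients here |
|---|---|---|
| A(1) | Structure theory of cocycles on current algebras [NW]; $H^2$ of Poisson algebras [JV]; perfectness of $\mathfrak k$; classification of its invariant forms; injectivity of the Koszul map; a continuity argument for the primitive | Spherical harmonics, Schur's lemma and an explicit primitive |
| A(2) | Smale's theorem on $\mathrm{Diff}(S^2)$; its fibration over the area forms; integrality for $L\mathrm{SU}(2)$; the period criterion | The degree of a map to $S^3$; the period criterion |
| B(c) | Toeplitz trace asymptotics on Kähler manifolds [BMS]; Tuynman's lemma [Tu] | The binomial theorem, an approximate identity and integration by parts |

The main observation is that the cocycle identity is needed only when one argument is a loop of infinitesimal rotations. This ties each space of spherical harmonics directly to the first one, so no induction on the degree is needed.

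Section 5 adapts the proof of Theorem A to the twisted loop group. We do not treat the auxiliary theorem of [JW] on sphere bundles over arbitrary manifolds.

Beyond textbook facts we use one result, which [JW] also use. It is the general theorem on integrating central extensions.

**Period criterion** (Neeb [Ne]). *Let $\mathcal G$ be a connected Fréchet–Lie group, $\psi$ a continuous real 2-cocycle on its Lie algebra, and $\Psi$ the associated left-invariant 2-form. The extension defined by $\psi$ integrates to a central $\mathbb R/2\pi\mathbb Z$-extension of the universal cover of $\mathcal G$ if and only if $\int_\Sigma\sigma^*\Psi\in2\pi\mathbb Z$ for every smooth map $\sigma$ from a 2-sphere $\Sigma$ to $\mathcal G$.*

**Credits.** Step 1 below is the Casimir proof of Whitehead's lemma. For loops in compact groups, the passage to invariant cocycles and the transgression of the Cartan 3-form are in [PS, §§4.2, 4.4]. The lift to $S^3$ is Kostant–Souriau prequantization. Related uses of invariant 3-forms on diffeomorphism groups appear in [Re, No]. The kernel in §4 is Berezin's [Be].

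**Normalization.** Replacing $\mu$ by $\lambda\mu$ and each $f$ by $\lambda f$ changes neither $X_f$ nor $\psi_\infty$. So, except in the proof of B(c), we use the standard unit sphere. Then $\{x_1,x_2\}=x_3$ and cyclically, and
$$\psi_\infty(F,G)=\frac3{4\pi}\int_{S^1}\langle F,G'\rangle\,dt. \tag{1}$$

## 2. Classification: proof of Theorem A(1)

Let $H_l\subset\mathfrak k$, for $l\ge1$, be the spherical harmonics of degree $l$. We use these standard facts.

- The Lie algebra $H_1=\operatorname{span}(x_1,x_2,x_3)\cong\mathfrak{so}(3)$ acts on $\mathfrak k$ by infinitesimal rotations. The $H_l$ are nontrivial, absolutely irreducible and pairwise inequivalent modules.
- The Laplacian $\Delta=\sum_i(\operatorname{ad}x_i)^2$ commutes with this action. It has a continuous inverse on $\mathfrak k$, and hence on $\mathfrak g$.
- The sum $\bigoplus_l H_l$ is the subalgebra of polynomials of mean zero. Products of these with trigonometric polynomials in $t$ span a dense subspace of $\mathfrak g$.

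We regard $H_1$ as a space of constant loops. Let $\psi$ be a cocycle on $\mathfrak g$, so that
$$\psi(Y,[F,G])=\psi([Y,F],G)+\psi(F,[Y,G]). \tag{2}$$

**Step 1: subtract a coboundary.** Define a continuous functional by
$$\gamma(F)=\sum_i\psi\big(x_i,[x_i,\Delta^{-1}F]\big).$$
For $y\in H_1$ and $E\in\mathfrak g$, equation (2) and the Jacobi identity give
$$\psi(y,\Delta E)=\sum_i\Big(\psi([y,x_i],[x_i,E])+\psi(x_i,[[y,x_i],E])+\psi(x_i,[x_i,[y,E]])\Big).$$
The first two sums cancel, because $\operatorname{ad}y$ has a skew-symmetric matrix in the basis $x_1,x_2,x_3$. The third sum is $\gamma(\Delta[y,E])=\gamma([y,\Delta E])$. After subtracting $\gamma([\cdot,\cdot])$ from $\psi$, we may therefore assume
$$\psi(H_1,\mathfrak g)=0. \tag{3}$$

**Step 2: apply Schur's lemma.** Let $a,b,c$ denote trigonometric polynomials. By (2) and (3), the bilinear form $(f,g)\mapsto\psi(af,bg)$ is $H_1$-invariant. Schur's lemma gives numbers $\beta_l(a,b)$ such that
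$$\psi(af,bg)=\beta_l(a,b)\,\langle f,g\rangle\qquad(f\in H_l,\ g\in H_m),$$
where both sides vanish if $l\ne m$. Each $\beta_l$ is bilinear and skew-symmetric, and we extend it complex-bilinearly.

Choose $y\in H_1$ and $f\in H_l$ with $g:=\{y,f\}\neq0$. Then $g\in H_l$, and
$$\langle y,\{f,g\}\rangle=\langle\{y,f\},g\rangle=-\langle f,\{y,g\}\rangle=\langle g,g\rangle\ne0 .$$
So equation (2) for the triple $(ay,bf,cg)$ says
$$\boxed{\ \beta_1(a,bc)=\beta_l(ab,c)+\beta_l(ac,b)\ }\qquad(l\ge1). \tag{4}$$

**Step 3: solve (4) for $l=1$.** Put $e_n=e^{int}$ and fix $r\in\mathbb Z$. Taking $(a,b,c)=(e_{r-m-n},e_m,e_n)$ shows that $n\mapsto\beta_1(e_{r-n},e_n)$ is additive. By (3) it vanishes at $n=r$, so it vanishes identically if $r\neq0$. Hence
$$\beta_1(e_m,e_n)=\text{const}\cdot n\,\delta_{m+n,0}.$$
Thus $\beta_1(a,b)$ is a multiple of $\int ab'\,dt$, and the multiple is real because $\psi$ is real. After subtracting a real multiple of $\psi_\infty$, which also satisfies (3), we may assume $\beta_1=0$.

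**Step 4: solve (4) for all $l$.** Setting $b=c=1$ gives $\beta_l(a,1)=0$ for all $a$. Setting only $c=1$ then gives $\beta_l(a,b)=0$. So $\psi$ vanishes on a dense subspace, and hence $\psi=0$.

It remains to see that $\psi_\infty$ is not a coboundary. The loops $x_3\cos t$ and $x_3\sin t$ commute, whereas $\psi_\infty(x_3\cos t,x_3\sin t)=\frac14$. ∎

For the original cocycle we have obtained the explicit formula
$$\psi(F,G)=4\,\psi(x_3\cos t,x_3\sin t)\;\psi_\infty(F,G)+\gamma([F,G]).$$

**Remark.** On $\mathfrak p=\bigoplus_lH_l\otimes\mathbb C$ the same steps need no continuity assumption. They show that the algebraic cohomology $H^2(\mathbb C[z,z^{-1}]\otimes\mathfrak p,\mathbb C)$ is one-dimensional. Steps 1 and 2 for constant loops give $H^2(\mathfrak p,\mathbb C)=0$, since $\beta_l(1,1)=0$. These algebraic statements are anticipated in the remark closing §2.4 of [JW].

## 3. Integrality: proof of Theorem A(2)

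By the period criterion, it suffices to prove the following.

**Proposition.** *Every period of $\psi_\infty$ over a smooth sphere in $LK_0$ lies in $2\pi\mathbb Z$, and some period equals $\pm2\pi$.*

*Proof.* Let $\sigma:\Sigma\to LK_0$ be a smooth sphere. By left invariance we may assume $\sigma(*)=1$ at a base point $*$. Put $N=\Sigma\times S^1$, and write $\sigma_n=\sigma(s)(t)\in K$ for $n=(s,t)$. Use oriented local coordinates $s_1,s_2$ on $\Sigma$, and put $s_3=t$.

Define $\mathfrak k$-valued functions $F_i$ by
$$\partial_i(\sigma_n^{-1})=X_{F_i}\circ\sigma_n^{-1}.$$
They are the components of the left logarithmic derivative of $\sigma_n$. The sign chosen in identifying $\mathfrak k$ with $T_1K$ does not affect the 2-form $\Psi$. The $F_i$ satisfy the Maurer–Cartan equation
$$\partial_iF_j-\partial_jF_i+\{F_i,F_j\}=0. \tag{5}$$
Put $\tau=\langle F_1,\{F_2,F_3\}\rangle$. Then $\eta=\tau\,ds_1\wedge ds_2\wedge ds_3$ is a globally defined 3-form on $N$. We compute $\int_N\eta$ in two ways.

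**It is a period.** Applying (5), then the product rule, then (5) again, we get
$$\begin{aligned}
\langle F_1,\partial_3F_2\rangle-\langle F_2,\partial_3F_1\rangle
&=2\tau+\langle F_1,\partial_2F_3\rangle-\langle F_2,\partial_1F_3\rangle\\
&=\tau+\partial_2\langle F_1,F_3\rangle-\partial_1\langle F_2,F_3\rangle .
\end{aligned}$$
For fixed $t$, the last two terms together integrate to zero over $\Sigma$, by Stokes' theorem for the global 1-form $\sum_{i=1}^2\langle F_i,F_3\rangle\,ds_i$. By (1), the $t$-integral of the left side is $\frac{8\pi}3\psi_\infty(F_1,F_2)$. Hence
$$\int_\Sigma\sigma^*\Psi=\frac3{8\pi}\int_N\eta. \tag{6}$$

**It is a degree.** On $S^3\subset\mathbb C^2$, consider the Hopf map to $S^2\subset\mathbb C\times\mathbb R$ and its connection form:
$$q(z)=(2\bar z_1z_2,\ |z_1|^2-|z_2|^2),\qquad \alpha=2\operatorname{Im}(\bar z_1\,dz_1+\bar z_2\,dz_2).$$
In the coordinates $z=e^{i\chi/2}(e^{-i\varphi/2}\cos\frac\vartheta2,\ e^{i\varphi/2}\sin\frac\vartheta2)$ we have $\alpha=d\chi-\cos\vartheta\,d\varphi$. So $d\alpha=q^*\mu$, and $\alpha$ has integral $4\pi$ on each fibre. Orient $S^3$ by $v=\alpha\wedge d\alpha$. This form has total mass $16\pi^2$, and $q$ pushes $v/16\pi^2$ forward to $\nu$.

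Let $\widehat X_f$ be the lift of $X_f$ with $\alpha(\widehat X_f)=f\circ q$. Cartan's formula gives $\mathcal L_{\widehat X_f}\alpha=0$. Therefore $\alpha([\widehat X_f,\widehat X_g])=\{f,g\}\circ q$, which means $[\widehat X_f,\widehat X_g]=\widehat X_{\{f,g\}}$. Also,
$$v(\widehat X_f,\widehat X_g,\widehat X_h)=\big(f\{g,h\}+g\{h,f\}+h\{f,g\}\big)\circ q. \tag{7}$$

By (5), the vector fields $\partial_i+\widehat X_{F_i}$ commute. They define a flat connection on $N\times S^3\to N$, which is complete because $S^3$ is compact. Its holonomy is trivial: $\pi_1(N)$ is generated by $\{*\}\times S^1$, and $F_3=0$ there. Parallel transport therefore gives a smooth family of $\alpha$-preserving diffeomorphisms $u_n$ of $S^3$, uniquely determined by
$$\partial_iu_n=\widehat X_{F_i}\circ u_n,\qquad u_{(*,t)}=\mathrm{id}. \tag{8}$$

Let $d\in\mathbb Z$ be the degree of the map $N\to S^3$, $n\mapsto u_n(p)$. It is independent of $p\in S^3$, and the pullback of $v$ by this map has integral $16\pi^2d$.

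Now average this pullback over $p$ with respect to $v/16\pi^2$. Since $u_n$ preserves $v$, the point $q(u_n(p))$ has distribution $\nu$. By (7) and (8), the average is $3\eta$. Thus $3\int_N\eta=16\pi^2d$, and (6) becomes
$$\boxed{\ \int_\Sigma\sigma^*\Psi=2\pi d.\ } \tag{9}$$

**Degree $\pm1$ occurs.** Choose a ball in $N$ whose closure misses $\{*\}\times S^1$. Collapsing its complement gives a smooth map $w:N\to\mathrm{SU}(2)\cong S^3$ of degree $\pm1$, equal to $1$ outside the ball. Let $\sigma_n$ be the rotation of $S^2$ induced by $w(n)^{-1}$.

Each $\xi\in\mathfrak{su}(2)$ defines an $\alpha$-preserving vector field on $S^3$. On this field $\alpha$ takes the value $2\operatorname{Im}(z^*\xi z)$, which has mean $\operatorname{Im}\operatorname{tr}\xi=0$. So the field is $\widehat X_f$, where $f\in\mathfrak k$ is the Hamiltonian of its projection to $S^2$. It follows that $u_n=w(n)$ solves (8). The orbit map $\mathrm{SU}(2)\to S^3$ is a diffeomorphism, so $d=\pm1$. ∎

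## 4. The fuzzy sphere limit: proof of Theorem B

**(a)** The basis $\xi_j=\iota^{-1}(x_j)$ of $\mathfrak{su}(2)$ satisfies $[\xi_1,\xi_2]=\xi_3$ and cyclically, so $\operatorname{tr}(\xi_i\xi_j)=-\frac12\delta_{ij}$. Also $\langle x_i,x_j\rangle=\frac13\delta_{ij}$. Hence $\frac3{4\pi}\langle x_i,x_j\rangle=-\frac1{2\pi}\operatorname{tr}(\xi_i\xi_j)$, and (a) follows from (1).

**(b)** Invariant bilinear forms on $\mathfrak{su}(2)$ are proportional. For $h=\operatorname{diag}(i,-i)$ we have $\operatorname{tr}h^2=-2$, while
$$\operatorname{tr}\pi_k(h)^2=-\sum_{j=0}^k(k-2j)^2=-\tfrac13k(k+1)(k+2).$$
This proves (b). The computations for (a) and (b) are those of [JW].

**(c)** Take $A=2\pi$ and identify $S^2$ with $\mathbb{CP}^1$. Give $\mathcal O(k)$ its standard Hermitian metric and Chern connection $\nabla$. Let $\Pi_k$ be the $L^2$-projection onto the space $V_k$ of holomorphic sections. On $V_k$ define
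$$T_k(f)=\Pi_kf,\qquad D_k(f)=\Pi_k(ikf\pm\nabla_{X_f}).$$
The sign depends on conventions, and the proof works for either choice. In [JW] the scalar part of $D_k(f)$ is subtracted; we will see that it is already zero for $f\in\mathfrak k$. We extend $T_k$ complex-linearly and $\langle\cdot,\cdot\rangle$ complex-bilinearly.

*Traces.* View $V_k$ as the homogeneous polynomials of degree $k$ in $z_1,z_2$, restricted to $S^3$ with its invariant probability measure. The function $|z_1|^2=(1+x_3)/2$ is uniformly distributed on $[0,1]$. By the beta integral, the monomials
$$\zeta_j(z)=\sqrt{(k+1)\tbinom kj}\;z_1^jz_2^{k-j}\qquad(0\le j\le k)$$
form an orthonormal basis. The binomial theorem gives
$$\sum_j\zeta_j(z)\overline{\zeta_j(w)}=(k+1)(z_1\bar w_1+z_2\bar w_2)^k.$$
For $x=q(z)$ and $y=q(w)$ we have $|z_1\bar w_1+z_2\bar w_2|^2=(1+x\cdot y)/2$. Computing traces in this basis, we find $\operatorname{tr}T_k(f)=(k+1)\int f\,d\nu$ and
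$$B_k(f,g):=\frac{\operatorname{tr}\big(T_k(f)T_k(g)\big)}{k+1}=\iint f(x)g(y)\,(k+1)\Big(\frac{1+x\cdot y}2\Big)^kd\nu(x)\,d\nu(y).$$
The kernel is nonnegative, and its integral in $y$ is $\int_0^1(k+1)r^k\,dr=1$. It tends to zero uniformly outside any neighbourhood of the diagonal. So, for continuous $f$ and $g$,
$$|B_k(f,g)|\le\|f\|_\infty\|g\|_\infty,\qquad B_k(f,g)\to\langle f,g\rangle. \tag{10}$$

*The derivative term.* This is Tuynman's integration by parts [Tu]. Let $Z$ be the $(1,0)$-part of $X_f$. Write $(\cdot|\cdot)$ for the pointwise Hermitian product, linear in the second slot. Holomorphic sections $\zeta,\tilde\zeta$ are annihilated by $\nabla_{\bar Z}$, so $Z(\zeta|\tilde\zeta)=(\zeta|\nabla_{X_f}\tilde\zeta)$. Integrating over $S^2$ gives $\Pi_k\nabla_{X_f}=-T_k(\operatorname{div}Z)$ on $V_k$. Thus
$$D_k(f)=T_k(ikf+Rf),\qquad Rf:=\mp\operatorname{div}Z .$$
The differential operator $R$ does not depend on $k$. A divergence has mean zero, so $\operatorname{tr}D_k(f)=0$ for $f\in\mathfrak k$.

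*The limit.* We now have
$$\frac{-6\,\psi_k(D_kF,D_kG)}{k(k+1)(k+2)}=-\frac3\pi\,\frac k{k+2}\int_{S^1}B_k\Big(iF+\frac{RF}k,\ iG'+\frac{RG'}k\Big)dt.$$
By the bound in (10), the terms containing $R$ are $O(1/k)$. By (10) and dominated convergence, the right side tends to $\frac3\pi\int\langle F,G'\rangle\,dt$. For $A=2\pi$ this is $\psi_\infty(F,G)$. ∎

## 5. The twisted loop group

This section is not needed for Theorems A and B. Let $P(x)=-x$. The twisted loop group $L_PK$ consists of the loops $\phi$ with $\phi(t+\pi)=P\phi(t)P$. Its Lie algebra is
$$\mathfrak g^P=\{F\in\mathfrak g:\ F(t+\pi,-x)=-F(t,x)\}.$$
In [JW], its cocycles are classified by localization, using sheaves and Peetre's theorem. Our method applies directly.

**Theorem C** ([JW, §3]). *The space $H^2(\mathfrak g^P,\mathbb R)$ is one-dimensional, spanned by the class of $\psi^P_\infty=\frac12\psi_\infty|_{\mathfrak g^P}$. A real multiple of $\psi_\infty^P$ integrates over the universal cover of $(L_PK)_0$ if and only if it is an integer multiple.*

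*Proof of the classification.* The algebra $\mathfrak g^P$ contains $H_1$ and is preserved by $\Delta^{\pm1}$, so Step 1 is unchanged. Its complexification is densely spanned by the spaces $e_nH_l$ with $n+l$ odd. Step 2 gives (4) whenever $a$ has even Fourier modes and $b,c$ have modes of the parity of $l+1$.

Step 3 applies with even indices, so we may assume $\beta_1=0$. For odd $l$, Step 4 is unchanged. For even $l$, setting $b=c=e_1$ in (4) gives $\beta_l(\,\cdot\,,e_1)=0$. Setting only $c=e_1$ then gives $\beta_l(ae_1,b)=0$, so $\beta_l=0$. The commuting pair $x_3\cos2t$, $x_3\sin2t$ shows that $\psi^P_\infty$ is not a coboundary.

*Proof of integrality.* By (9), the period of $\psi_\infty^P$ over a based sphere in $L_PK$ is $\pi d$. Rotations commute with $P$, so replacing $w(s,t)$ by $w(s,2t)$ in §3 gives a sphere in $L_PK$ with $d=\pm2$. It remains to show that $d$ is always even.

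The map $J(z_1,z_2)=(-\bar z_2,\bar z_1)$ covers $P$ and satisfies $J^*\alpha=-\alpha$. Hence $J_*\widehat X_f=\widehat X_{-f\circ P}$. Uniqueness in (8) gives
$$u_{(s,t+\pi)}=Ju_{(s,t)}J^{-1}.$$
Put $J_t=\cos\frac t2+J\sin\frac t2$. Since $J^2=-1$, we have $J_{t+\pi}=JJ_t$. The map
$$m:N\to S^3,\qquad m(s,t)=J_t^{-1}u_{(s,t)}(J_tp),$$
is therefore $\pi$-periodic in $t$, so its degree is even.

The fields $\widehat X_f$ are invariant under multiplication by unit complex scalars, so each $u_n$ commutes with these scalars. We may thus replace $J_t$ by $e^{-it/2}J_t$ without changing $m$. This new path is a closed loop in the group of unit quaternions of the algebra generated by $i$ and $J$. That group is simply connected. Contracting the loop deforms $m$ to $n\mapsto u_n(p)$, so $d=\deg m$ is even. ∎

The limit in Theorem B(c) holds for every pair of loops, so it holds in particular on $\mathfrak g^P$.
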